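\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=22truemm,right=22truemm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dual}{\vee}
\newcommand{\ttilde}{\widetilde}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ur}{\mathrm{ur}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
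\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Tate-Shafarevich groups over maximal cyclotomic extensions]
{Tate-Shafarevich groups over maximal cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tate-Shafarevich groups, Selmer groups, cyclotomic fields, descent obstruction}
\subjclass[2010]{11G10, 11R23, 11R34}

\begin{document}

\begin{abstract}
We study the analogue for abelian varieties of Brumer's theorem on the class group of the field of all roots of unity.
For every nonzero abelian variety over a number field $F$, we show that the Selmer group over $F(\mu_{\infty})$ is a direct sum of countably many copies of $\Q/\Z$.
The Tate-Shafarevich group is divisible, and each of its primary parts is either zero or of infinite corank.
We also show that finite solvable descent never obstructs the Hasse principle over $F(\mu_{\infty})$.
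As an application, we determine the Tate-Shafarevich group over $\Q^{\ab}$ of an elliptic curve over $\Q$, assuming a non-vanishing hypothesis on twisted $L$-values.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ideal class groups become much simpler once all roots of unity are adjoined.
Brumer \cite{Bru81} proved that the class group of $\Q^{\ab} = \Q(\mu_{\infty})$ is isomorphic to $(\Q/\Z)^{\oplus \N}$.
His work was continued for CM fields by Horie \cite{Hor90}, for their real subfields by Kurihara \cite{Kur99}, and for unramified solvable extensions by Uchida \cite{Uch82}.
Asada \cite{Asa14} described minus class groups as modules over a procyclic subgroup of the Galois group.
Our aim is to obtain the corresponding structure theorems for Selmer groups and Tate-Shafarevich groups.

Throughout, $F$ is a number field, $A$ is a nonzero abelian variety over $F$, and $p$ is a prime number.
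We allow $p = 2$, any reduction type, and any Galois action on $A[p]$.
For an algebraic extension $k$ of $F$, the $p$-primary Selmer group and the Tate-Shafarevich group are related by the exact sequence
\begin{equation}\label{eq:fund}
0 \to A(k) \otimes (\Q_p/\Z_p) \to \Sel_{p^{\infty}}(A/k) \to \Sha(A/k)[p^{\infty}] \to 0.
\end{equation}

Besides the analogy with class groups, there is a Diophantine reason to look at these groups.
Clark \cite{Cla07} constructed curves of genus one over $\Q$ without points over $\Q^{\ab}$, by means of local obstructions.
In the other direction, \c{C}iperiani-Wiles \cite{CW08} found solvable points on everywhere locally soluble curves of genus one over $\Q$ with semistable Jacobian.
It is not known whether such curves always have abelian points, or more generally whether the Hasse principle holds over $\Q^{\ab}$.
Over a number field, failures of the Hasse principle are usually detected by descent.
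For torsors under $A$, descent detects exactly the classes that are not divisible in $\Sha$.
This leads to the question whether descent can detect anything over $\Q^{\ab}$.
We show that for these torsors it cannot, and that for arbitrary varieties solvable descent cannot.

\subsection*{Tate-Shafarevich Groups}

Our first result uses only the following property of $F(\mu_{\infty})$.
Ramification indices in infinite extensions are understood as supernatural numbers.

\begin{defn}\label{defn:R}
An algebraic extension $k$ of $\Q$ satisfies $(R_p)$ if there is a finite Galois extension $F_1/\Q$ with the following property.
For all but finitely many prime numbers $l$ that split completely in $F_1$, every place of $k$ above $l$ has ramification index over $\Q$ divisible by $p$.
\end{defn}

Any field that contains $\Q(\mu_l)^+$ for all prime numbers $l$ satisfies $(R_p)$ for every $p$; take $F_1 = \Q(\mu_{2p})$.
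The compositum of all cyclic fields of degree $p$ also satisfies $(R_p)$, although its local degrees are bounded.

\begin{thm}\label{thm:A}
Let $k$ be an algebraic extension of $F$ that satisfies $(R_p)$.

(1) The group $\Sha(A/k)$ is $p$-divisible.

(2) The localization map
\[
H^1(k, A)[p^{\infty}] \to \bigoplus_v H^1(k \otimes F_v, A)[p^{\infty}]
\]
is surjective, where $v$ runs over all places of $F$.

In particular, $\Sha(A/k)$ is divisible whenever $k$ contains $\mu_{\infty}$.
\end{thm}

We prove this in Section \ref{sec:sha}.
In terms of number fields, every element of $\Sha(A/F)$ becomes divisible by any given integer in $\Sha(A/F(\mu_m))$ for a suitable $m$.

\begin{rem}\label{rem:mu}
By \eqref{eq:fund}, assertion (1) says that the Pontryagin dual of $\Sel_{p^{\infty}}(A/k)$ has no $p$-torsion.
Over a cyclotomic $\Z_p$-extension, this property implies that the $\mu$-invariant vanishes.
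Geng-Zhai \cite{GZ} recently proved that vanishing for an elliptic curve over $\Q$ and all large ordinary $p$.
It fails for $X_0(11)$ and $p = 5$, by Mazur \cite{Maz72}.

Mazur's example also shows that $(R_p)$ cannot be dropped, even for large cyclotomic fields.
Let $k$ be generated by the $\mu_m$ for which no prime divisor of $m$ is congruent to $1$ modulo $5$.
Then $k$ has degree prime to $5$ over the cyclotomic $\Z_5$-extension of $\Q$.
The $5$-primary Selmer group over the latter field is thus a direct summand of the one over $k$.
Hence $\Sha(X_0(11)/k)$ is not $5$-divisible.
\end{rem}

\subsection*{Selmer Groups}

Let $K$ be a Galois extension of $F$ that contains $\mu_{\infty}$.
The main examples are $F(\mu_{\infty})$ and the maximal abelian extension $F^{\ab}$.
Choose a closed subgroup $\Gamma \simeq \Z_p$ of $\Gal(K/F)$ that acts faithfully on $\mu_{p^{\infty}}$ and trivially on the roots of unity of order prime to $p$.
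Such a subgroup always exists (Subsection \ref{subsec:field}).
Put $\Lambda = \Z_p[[\Gamma]]$.
A discrete $\Lambda$-module $Y$ is called {\it $\Lambda$-divisible} if $fY = Y$ for every nonzero $f \in \Lambda$.

\begin{thm}\label{thm:B}
Let $K$ and $\Gamma$ be as above.

(1) Both $\Sel_{p^{\infty}}(A/K)$ and $\Sha(A/K)[p^{\infty}]$ are $\Lambda$-divisible.
Each of them is either zero or isomorphic to $(\Q_p/\Z_p)^{\oplus \N}$ as a group.

(2) If $K/F$ is abelian, then $\Sel_{p^{\infty}}(A/K) \neq 0$.
Consequently
\[
\bigoplus_p \Sel_{p^{\infty}}(A/K) \simeq (\Q/\Z)^{\oplus \N}.
\]

(3) If $K/F$ is abelian and $A$ is semistable at the places above $p$, then
\[
\Sel_{p^{\infty}}(A/K) \simeq (\Lambda^{\dual})^{\oplus \N}
\]
as $\Lambda$-modules.
\end{thm}

Section \ref{sec:selmer} contains the proof.
Assertions (2) and (3) are the counterparts of the theorems of Brumer and Asada.
They make no distinction between ordinary and supersingular primes.

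\begin{rem}
\v{C}esnavi\v{c}ius \cite{Ces17} proved that $p$-Selmer groups are unbounded in cyclic extensions of degree $p$ of $F$.
That result concerns the size of Selmer groups in abelian extensions, and not their structure.
We know of no earlier divisibility theorem for abelian varieties over maximal cyclotomic extensions.
\end{rem}

\subsection*{Descent Obstruction}

Let $K$ be any algebraic extension of $F$ that contains $\mu_{\infty}$.
The local fields $K_w$ have trivial Brauer groups, so there is no Brauer-Manin obstruction over $K$.
Finite coverings, however, still give non-trivial local classes.
The next theorem says that, for solvable groups, these classes never obstruct an adelic point.
We refer to \cite[Chapters 2 and 5]{Sko01} for torsors and their twists.

\begin{thm}\label{thm:C}
Let $K$ be an algebraic extension of $F(\mu_{\infty})$ and let $X$ be a variety over $F$.
Let $Y \to X_K$ be a torsor under a finite $K$-group $G$ such that $G(\overline{\Q})$ is solvable.
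Then, for every adelic point $(x_v)_v$ of $X$ over $F$, there is $\xi \in H^1(K, G)$ such that $x_v$ lifts to $Y^{\xi}(K_w)$ for every place $v$ of $F$ and every place $w \mid v$ of $K$.
\end{thm}

This is deduced in Section \ref{sec:approx} from a theorem of Grunwald-Wang type that prescribes the behavior at all places simultaneously (Theorem \ref{thm:GW}).

All three theorems rest on the fact that, under $(R_p)$, there are no universal norms among the cohomology classes unramified outside a fixed finite set (Proposition \ref{prop:norm}).
The ingredients have known sources.
The use of tamely ramified cyclotomic fields to absorb ramification appears in \cite{Bru81} and \cite{Uch82}.
The local computation of norms in tamely ramified extensions is familiar from Mazur \cite{Maz72} and Mazur-Rubin \cite{MR07}.
The passage from abelian to solvable groups is the usual induction, as in Neukirch \cite{Neu79}.
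Deducing divisibility from the surjectivity of a localization map follows Greenberg \cite{Gre99}.

\subsection*{Application to the Hasse Principle}

By Theorem \ref{thm:B}, the group $\Sha(A/K)$ is determined by the set of primes $p$ at which it is nonzero.
We show that it can vanish at $p$ only if the Mordell-Weil rank grows in an unexpected way.

\begin{thm}\label{thm:D}
(1) Let $K$ be an abelian extension of $F$ that contains $\mu_{\infty}$.
Suppose that $\Sha(A/K)[p]$ is finite.
Then $A(K) \otimes \C$ contains characters of $\Gal(K/F)$ whose orders are arbitrarily large powers of $p$.
In particular, $A(K)$ has infinite rank.

(2) Let $E$ be an elliptic curve over $\Q$.
Suppose the following.
\begin{quote}
$(\star)_p$ There is an integer $n$ such that $L(E, \chi, 1) \neq 0$ for every Dirichlet character $\chi$ of $p$-power order whose conductor is divisible by $p^n$.
\end{quote}
Then $\Sha(E/\Q^{\ab})[p^{\infty}] \simeq (\Q_p/\Z_p)^{\oplus \N}$.
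If $(\star)_p$ holds for every $p$, then
\[
\Sha(E/\Q^{\ab}) \simeq (\Q/\Z)^{\oplus \N}.
\]
\end{thm}

See Section \ref{sec:hasse} for the proof.
Frey-Jarden \cite{FJ74} asked whether every nonzero abelian variety over $\Q$ has infinite rank over $\Q^{\ab}$.
By assertion (1), the Hasse principle over $\Q^{\ab}$ for torsors under $A$ would give a positive answer for $A$.

\begin{rem}
We do not prove unconditionally that $\Sha(A/\Q^{\ab})$ is nonzero for any $A$, so the Hasse principle over $\Q^{\ab}$ itself remains open.
Rohrlich's theorem \cite{Roh84} gives $(\star)_p$ only when the prime-to-$p$ part of the conductor is fixed.
The heuristics of David-Fearnley-Kisilevsky \cite{DFK07} and Mazur-Rubin \cite{MR23} suggest that the characters with $L(E, \chi, 1) = 0$ have bounded order.
This would imply $(\star)_p$ for every $p$.
We therefore expect the Hasse principle to fail over $\Q^{\ab}$ for curves of genus one.
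By Theorem \ref{thm:A}, no descent can verify such a failure.
\end{rem}

\subsection*{Outline of this Paper}
\begin{itemize}
\item Section \ref{sec:norm} establishes the vanishing of universal norms.
\item Section \ref{sec:approx} turns it into an approximation theorem and proves Theorem \ref{thm:C} (absence of a solvable descent obstruction).
\item Section \ref{sec:sha} proves Theorem \ref{thm:A} (divisibility of Tate-Shafarevich groups).
\item Section \ref{sec:selmer} proves Theorem \ref{thm:B} (Selmer groups as groups and as $\Lambda$-modules).
\item Section \ref{sec:hasse} proves Theorem \ref{thm:D} (relation with ranks and $L$-values).
\end{itemize}

\subsection*{Notations}

All algebraic extensions of $\Q$ lie in a fixed algebraic closure $\overline{\Q}$.
The letter $L$, with or without decorations, always denotes a number field containing $F$.
We write $G_k$ for the absolute Galois group of a field $k$, and $\res$, $\cores$, $\loc$ for restriction, corestriction, and localization.
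The Pontryagin dual of $Y$ is written $Y^{\dual}$, and the dual abelian variety of $A$ is written $A^t$.

Let $S$ be a finite set of places of $\Q$ containing $p$ and $\infty$.
We write $v \mid S$ if the place $v$ lies above a member of $S$.
Let $M$ be a finite $G_F$-module that is unramified outside $S$.
Then $H^1_S(L, M) \subset H^1(L, M)$ denotes the subgroup of classes unramified at all $v \nmid S$.
It is the first cohomology group of the Galois group of the maximal extension of $L$ unramified outside $S$, and it is finite.
We stress that $L/F$ may ramify outside $S$.

For an algebraic extension $k/F$ and a place $w$ of $k$, let $k_w$ be the union of the completions at $w$ of the number fields in $k$.
For a place $v$ of $F$ and a discrete $G_{F_v}$-module $M$, put
\[
H^i(k \otimes F_v, M) = \varinjlim_{L \subset k} \ \bigoplus_{u \mid v} H^i(L_u, M),
\]
where $u$ runs over places of $L$.
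Selmer groups and Tate-Shafarevich groups over $k$ are the direct limits of those over the fields $L \subset k$.

We often use the following {\it compactness principle}: a class in $H^i(k \otimes F_v, M)$ vanishes if it vanishes over $k_w$ for every $w \mid v$.
Indeed, if the class is nonzero, the places of the large fields $L$ at which it survives form an inverse system of non-empty finite sets.
An element of the inverse limit is a place $w$ at which it survives.
The same argument applies to non-abelian $H^1$ and to the divisibility of ramification indices by $p$.

\section{Vanishing of Universal Norms}\label{sec:norm}

In this section, $k$ is an algebraic extension of $F$ that satisfies $(R_p)$, and $F_1$ is as in Definition \ref{defn:R}.
We shall prove the following.

\begin{prop}\label{prop:norm}
Let $N$ be a finite $G_F$-module of $p$-power order that is unramified outside $S$.
For every $L \subset k$, there is a finite extension $L'$ of $L$ in $k$ such that
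\[
\cores_{L'/L}: H^1_S(L', N) \to H^1_S(L, N)
\]
is the zero map.
\end{prop}

The map is well defined by the next lemma, together with the formula
\begin{equation}\label{eq:loccor}
\loc_v \circ \cores_{L'/L} = \sum_{u \mid v} \cores_{L'_u/L_v} \circ \loc_u.
\end{equation}

\begin{lem}\label{lem:local}
Let $\Phi'/\Phi$ be a finite extension of $l$-adic fields with ramification index $e$.
For a finite unramified $G_{\Phi}$-module $N$, we have
\[
\cores_{\Phi'/\Phi}\left(H^1_{\ur}(\Phi', N)\right) \subset e H^1_{\ur}(\Phi, N).
\]
\end{lem}

\begin{proof}
Let $\Phi''$ be the maximal unramified extension of $\Phi$ in $\Phi'$.
The fields $\Phi'$ and $\Phi''$ have the same residue field.
So every $y \in H^1_{\ur}(\Phi', N)$ is the restriction of some $y'' \in H^1_{\ur}(\Phi'', N)$.
Then $\cores_{\Phi'/\Phi}(y) = e \cdot \cores_{\Phi''/\Phi}(y'')$.
Since $\Phi''/\Phi$ is unramified, its corestriction map commutes with inflation from the residue fields.
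Hence $\cores_{\Phi''/\Phi}(y'')$ is unramified.
\end{proof}

Let $F_2$ be the compositum of $F_1$ and the splitting field of $N$ over $F$.
This is a finite Galois extension of $F$.
For $L \subset k$, we put
\[
I(L) = \Ker\left(H^1(L, N) \to H^1(LF_2, N)\right) = H^1(\Gal(LF_2/L), N).
\]

\begin{lem}\label{lem:cheb}
Suppose $pN = 0$.
For every $L \subset k$, there is a finite extension $L'$ of $L$ in $k$ such that $\cores_{L'/L}(H^1_S(L', N)) \subset I(L)$.
\end{lem}

\begin{proof}
Let $y \in H^1_S(L, N)$ be a class outside $I(L)$.
Its restriction to $G_{LF_2}$ is a nonzero $G_L$-equivariant homomorphism to $N$.
The kernel cuts out a finite Galois extension $L_y$ of $L$.
Choose a non-trivial element $\tau \in \Gal(L_y/LF_2)$.

By the Chebotarev density theorem, there are infinitely many primes $\lambda \nmid S$ of $L$ that have degree one over $\Q$ and whose Frobenius class in $\Gal(L_y/L)$ contains $\tau$.
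Discarding finitely many of them, we may assume that the prime number $l$ below $\lambda$ is unramified in $L_y$.
Since $\lambda$ has degree one and $\tau$ fixes $F_1$, the prime $l$ splits completely in $F_1$.
By $(R_p)$, we can therefore choose $\lambda = \lambda_y$ such that every place of $k$ above $\lambda_y$ has ramification index over $L$ divisible by $p$.
The Frobenius at $\lambda_y$ acts trivially on $N$, and $y$ takes a nonzero value on it.
Hence
\begin{equation}\label{eq:nonzero}
\loc_{\lambda_y}(y) \neq 0.
\end{equation}

There are only finitely many classes $y$.
By the compactness principle, there is a finite extension $L'$ of $L$ in $k$ in which all places above all the $\lambda_y$ have ramification index over $L$ divisible by $p$.
By \eqref{eq:loccor} and Lemma \ref{lem:local}, every class in $\cores_{L'/L}(H^1_S(L', N))$ vanishes at every $\lambda_y$.
By \eqref{eq:nonzero}, none of the classes $y$ lies in this image.
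\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
First suppose $pN = 0$.
Put $L_1 = LF_2 \cap k$.
Take a large prime number $l$ that splits completely in $F_1$ and is unramified in $L_1$.
By $(R_p)$ and the compactness principle, there is a finite extension $L_2$ of $L_1$ in $k$ whose local degrees above $l$ are all divisible by $p$.
Then $p$ divides $[L_2:L_1]$.

By the choice of $L_1$, the natural map $\Gal(L_2F_2/L_2) \to \Gal(L_1F_2/L_1)$ is bijective.
Hence $\res: I(L_1) \to I(L_2)$ is bijective.
Since $\cores \circ \res$ is multiplication by $[L_2:L_1]$, the map $\cores_{L_2/L_1}$ vanishes on $I(L_2)$.
Now take $L'$ as in Lemma \ref{lem:cheb} applied to $L_2$.
Then $\cores_{L'/L_1}$ vanishes on $H^1_S(L', N)$, and so does $\cores_{L'/L}$.

For general $N$, we use induction on the exponent.
Choose $L''$ for the module $pN$ and the field $L$.
Then choose $L'$ for the module $N/pN$ and the field $L''$.
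Let $y \in H^1_S(L', N)$.
The class $\cores_{L'/L''}(y)$ maps to zero in $H^1_S(L'', N/pN)$, so it comes from $H^1_S(L'', pN)$.
Its corestriction to $L$ is therefore zero.
\end{proof}

\section{Approximation at All Places}\label{sec:approx}

\subsection{Abelian Case}

Over a number field, one can usually prescribe finitely many local components of a cohomology class, at the cost of new ramification.
The dual form of Proposition \ref{prop:norm} removes both that cost and the exceptional cases.

\begin{prop}\label{prop:approx}
Suppose $k/F$ satisfies $(R_p)$.
Let $M$ be a finite $G_F$-module of $p$-power order that is unramified outside $S$.
Let $L \subset k$, and let $x_v \in H^1(L_v, M)$ be given for each place $v \mid S$ of $L$.
Then there are a finite extension $L'$ of $L$ in $k$ and a class $x \in H^1_S(L', M)$ such that
\[
\loc_u(x) = \res_{L'_u/L_v}(x_v)
\]
for all $v \mid S$ and all places $u \mid v$ of $L'$.
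\end{prop}

\begin{proof}
Put $N = \Hom(M, \mu_{p^{\infty}})$, which is unramified outside $S$.
Take $L'$ as in Proposition \ref{prop:norm}.
By the Poitou-Tate theorem \cite[I, Theorem 4.10]{Mil06}, the sequence
\[
H^1_S(L', M) \to \bigoplus_{u \mid S} H^1(L'_u, M) \to H^1_S(L', N)^{\dual}
\]
is exact, where the second map is the sum of the local Tate pairings $(-,-)_u$.
Restriction and corestriction are adjoint for these pairings.
So for $y \in H^1_S(L', N)$, formula \eqref{eq:loccor} gives
\[
\sum_{v \mid S} \sum_{u \mid v} \left(\res_{L'_u/L_v}(x_v), \loc_u(y)\right)_u
= \sum_{v \mid S} \left(x_v, \loc_v(\cores_{L'/L}(y))\right)_v = 0.
\]
Hence the family $(\res_{L'_u/L_v}(x_v))_u$ comes from $H^1_S(L', M)$.
\end{proof}

\subsection{Solvable Case}

In this subsection, $K$ is an algebraic extension of $F(\mu_{\infty})$.
It has cohomological dimension at most one \cite[II, \S 3.3, Proposition 9]{Ser97}.
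For a finite place $w$, the field $K_w$ has algebraically closed residue field, so unramified classes become trivial over $K_w$.
For an infinite place $w$, we have $K_w = \C$.

\begin{thm}\label{thm:GW}
Let $G$ be a finite solvable group with a continuous action of $G_F$.
For each place $v$ of $F$, let $\xi_v \in H^1(F_v, G)$ be given, and suppose that $\xi_v$ is unramified for almost all $v$.
Then there is $\xi \in H^1(K, G)$ such that $\xi$ and $\xi_v$ have the same image in $H^1(K_w, G)$ for all $v$ and all places $w \mid v$ of $K$.
\end{thm}

\begin{proof}
We may replace $F$ by a finite extension in $K$ at any time, restricting the $\xi_v$ accordingly.
We use induction on the order of $G$, and may assume $G \neq 1$.
Since $G$ is solvable, it has a non-trivial characteristic subgroup $M$ that is an abelian $p$-group for some $p$.
Put $\overline{G} = G/M$.

By induction, there is $\overline{\xi} \in H^1(K, \overline{G})$ that agrees with the images of the $\xi_v$ at all places of $K$.
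The obstruction to lifting $\overline{\xi}$ to $G$ lies in the second cohomology of a twist of $M$ \cite[I, \S 5.6]{Ser97}, which vanishes.
Let $c$ be a cocycle with values in $G$ that lifts $\overline{\xi}$.
After enlarging $F$, we may assume that $c$ is defined on $G_F$.

We now twist $G$ and the $\xi_v$ by $c$ \cite[I, \S 5.3]{Ser97}.
This preserves the hypotheses, because $c$ is unramified at almost all places.
It reduces us to the case where the image of $\xi_v$ in $H^1(K_w, \overline{G})$ is trivial for all $w \mid v$.

Choose $S$ such that $G$ and the $\xi_v$ are unramified outside $S$.
By the compactness principle, after enlarging $F$ again, the image of $\xi_v$ in $H^1(F_v, \overline{G})$ is trivial for every $v \mid S$.
For these $v$, the class $\xi_v$ comes from some $x_v \in H^1(F_v, M)$.
Proposition \ref{prop:approx} gives $L' \subset K$ and $x \in H^1_S(L', M)$ with the prescribed components $x_v$.
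Let $\xi$ be the image of $x$ in $H^1(K, G)$.
It agrees with $\xi_v$ at the places above $S$.
At any other place $w$, both $x$ and $\xi_v$ are unramified, so both are trivial over $K_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
After replacing $F$ by a finite extension in $K$, we may assume that $G$ and $Y \to X$ are defined over $F$.
Let $\xi_v \in H^1(F_v, G)$ be the class of the fiber of $Y$ over $x_v$.
The torsor extends to a finite \'{e}tale torsor over a model of $X$ over a ring of $S$-integers.
Since $x_v$ is integral for almost all $v$, the class $\xi_v$ is unramified for almost all $v$.
Take $\xi$ as in Theorem \ref{thm:GW}.
Then the fiber of $Y^{\xi}$ over $x_v$ is a trivial torsor over every $K_w$ with $w \mid v$, so it has a $K_w$-point.
\end{proof}

\section{Divisibility of Tate-Shafarevich Groups}\label{sec:sha}

We use two standard properties of the Cassels-Tate pairing
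\[
\langle -, - \rangle_L: \Sha(A/L) \times \Sha(A^t/L) \to \Q/\Z.
\]
Neither assumes that these groups are finite.

\begin{itemize}
\item[(a)]
An element $x \in \Sha(A/L)$ lies in $p\Sha(A/L)$ if and only if $\langle x, y \rangle_L = 0$ for all $y \in \Sha(A^t/L)[p]$ \cite[I, Theorem 6.13 and Lemma 6.17]{Mil06}.
\item[(b)]
For a finite extension $L'/L$, we have $\langle \res(x), y \rangle_{L'} = \langle x, \cores(y) \rangle_L$.
This follows from the functoriality of the pairing and its compatibility with restriction of scalars; see \cite{MS24}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $S$ contain $p$, $\infty$, and the primes below the places of bad reduction of $A$.
At a place $v \nmid S$ of any $L$, the image of the Kummer map in $H^1(L_v, A[p^n])$ is the unramified subgroup.
The same holds for $A^t$.

(1) Let $x \in \Sha(A/L)$ with $L \subset k$.
Take $L'$ as in Proposition \ref{prop:norm} for $N = A^t[p]$.
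Every $y \in \Sha(A^t/L')[p]$ lifts to the $p$-Selmer group of $A^t$ over $L'$, which is contained in $H^1_S(L', A^t[p])$.
Hence $\cores_{L'/L}(y) = 0$.
By (b), we get $\langle \res(x), y \rangle_{L'} = 0$.
By (a), it follows that $\res(x) \in p\Sha(A/L')$.

(2) An element of the target is represented, for some $L \subset k$ and some $n$, by a family of classes $a_v \in H^1(L_v, A)[p^n]$, almost all zero.
Enlarge $S$ so that $a_v = 0$ for $v \nmid S$.
For $v \mid S$, lift $a_v$ to $x_v \in H^1(L_v, A[p^n])$.
Take $x \in H^1_S(L', A[p^n])$ as in Proposition \ref{prop:approx}.
The image of $x$ in $H^1(L', A)$ has the required components above $S$.
It is locally trivial elsewhere, because $x$ is unramified there.
\end{proof}

\section{Selmer Groups as Iwasawa Modules}\label{sec:selmer}

In this section, $K$ is a Galois extension of $F$ that contains $\mu_{\infty}$.
We first treat Selmer groups of general Galois representations, and then specialize to abelian varieties.
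The Cassels-Tate pairing is not used here.

\subsection{The Fixed Field of $\Gamma$}\label{subsec:field}

Let $F'$ be the field generated over $F$ by the roots of unity of order prime to $p$.
The ramification indices of $p$ in $F'$ are finite.
So the $p$-adic cyclotomic character maps $\Gal(K/F')$ onto an open subgroup of $\Z_p^{\times}$.
Take an element of $\Gal(K/F')$ whose image has infinite order.
The pro-$p$ part of the procyclic group that it generates is a subgroup $\Gamma$ as required in Section \ref{sec:intro}.

Fix any such $\Gamma$ and a topological generator $\gamma$.
From now on, we put $k = K^{\Gamma}$.
Then $k \supset F'$ and $K = k(\mu_{p^{\infty}})$.
In particular, $k$ satisfies $(R_p)$, with $F_1 = \Q(\mu_p)$.

\begin{lem}\label{lem:cd}
Let $w$ be a finite place of $k$.
The residue field of $k_w$ has no extension of degree divisible by $p$.
Both $k$ and $k_w$ have $p$-cohomological dimension at most one.
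\end{lem}

\begin{proof}
Let $l$ be the residue characteristic of $w$.
By Zsigmondy's theorem \cite{Zsi92}, for every large $n$ there is a prime number $q$ modulo which $l$ has order exactly $p^n$.
Then $q \equiv 1 \bmod p$, so $q \neq p$ and $\mu_q \subset k$.
Thus $k_w$ contains the unramified extension of $\Q_l$ of degree $p^n$, for every $n$.
This proves the first assertion.
It also shows that the local degrees of $k$ at finite places are divisible by $p^{\infty}$.
Since $k$ is totally imaginary, the second assertion follows from \cite[II, \S 3.3, Proposition 9]{Ser97}.
\end{proof}

\begin{prop}\label{prop:surj}
Let $M$ be a discrete $p$-primary $G_F$-module.
Then localization defines a surjective map
\[
H^1(k, M) \to \bigoplus_v H^1(k \otimes F_v, M),
\]
where $v$ runs over the finite places of $F$.
\end{prop}

\begin{proof}
The module $M$ is the union of its finite submodules, so we may assume that it is finite.
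By Lemma \ref{lem:cd}, unramified classes vanish over every $k_w$.
Hence the image of localization lies in the direct sum.

An element of the direct sum is represented over some $L \subset k$, and is supported above a finite set $S$.
We may assume that $M$ is unramified outside $S$.
The class $x$ of Proposition \ref{prop:approx} has the prescribed components above $S$.
Its other components are unramified, so they vanish over $k$.
\end{proof}

\subsection{General Galois Representations}\label{subsec:general}

Let $W$ be a discrete $G_F$-module that is isomorphic to $(\Q_p/\Z_p)^d$ as a group.
For each place $v \mid p$ of $F$, let $C_v$ be a divisible $G_{F_v}$-submodule of $W$.
For finite $v \nmid p$, put $C_v = 0$.
Put $D_v = W/C_v$ and
\begin{equation}\label{eq:SelW}
\Sel(W/K) = \Ker\left(H^1(K, W) \to \prod_v H^1(K \otimes F_v, D_v)\right).
\end{equation}

This $\Lambda$-module does not change if we replace $F$ by a finite extension in $k$.
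In this subsection only, we replace $F$ by $k \cap F(\mu_{p^{\infty}})$.
Then $\Gamma$ is identified with $\Gal(L(\mu_{p^{\infty}})/L)$ for every $L \subset k$.
In particular, $\Gamma$ is a quotient of $G_F$.

For a discrete module $M$ over $G_F$ or $G_{F_v}$, let $\ttilde{M}$ be the group of locally constant maps $\Gamma \to M$.
The Galois group acts on it by $(g\phi)(\sigma) = g\phi(g^{-1}\sigma)$, and $\Gamma$ acts by translation.
Shapiro's lemma gives
\[
H^i(k, \ttilde{W}) = H^i(K, W), \qquad H^i(k \otimes F_v, \ttilde{D}_v) = H^i(K \otimes F_v, D_v).
\]
Therefore $\Sel(W/K)$ is the kernel of the $\Lambda$-linear map
\begin{equation}\label{eq:rho}
\ttilde{\rho}: H^1(k, \ttilde{W}) \to \bigoplus_v H^1(k \otimes F_v, \ttilde{D}_v).
\end{equation}

\begin{thm}\label{thm:div}
The module $\Sel(W/K)$ is $\Lambda$-divisible.
\end{thm}

\begin{proof}
Let $f \in \Lambda$ be nonzero.
As $\Lambda$-modules, $\ttilde{W}$, $\ttilde{C}_v$, and $\ttilde{D}_v$ are finite direct sums of copies of $\Lambda^{\dual}$.
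Since $\Lambda$ is a domain, $f$ is surjective on each of them.
By the snake lemma, $\ttilde{W}[f] \to \ttilde{D}_v[f]$ is surjective.

Consider the maps
\begin{align*}
H^1(k, \ttilde{W}[f])
&\to \bigoplus_v H^1(k \otimes F_v, \ttilde{W}[f]) \\
&\to \bigoplus_v H^1(k \otimes F_v, \ttilde{D}_v[f])
\to \bigoplus_v H^1(k \otimes F_v, \ttilde{D}_v)[f].
\end{align*}
The first is surjective by Proposition \ref{prop:surj}.
The second is surjective because $H^2(k \otimes F_v, \ttilde{C}_v[f]) = 0$, by Lemma \ref{lem:cd}.
The third is surjective because $f$ is surjective on $\ttilde{D}_v$.

Now let $s \in \Sel(W/K)$.
Since $H^2(k, \ttilde{W}[f]) = 0$, we can write $s = fx$ with $x \in H^1(k, \ttilde{W})$.
Then $\ttilde{\rho}(x)$ is killed by $f$.
By the surjectivity above, there is $z$ in the image of $H^1(k, \ttilde{W}[f]) \to H^1(k, \ttilde{W})$ with $\ttilde{\rho}(z) = \ttilde{\rho}(x)$.
We obtain $x - z \in \Sel(W/K)$ and $f(x - z) = s$.
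\end{proof}

\begin{thm}\label{thm:cofree}
Suppose that $D_v$ is unramified for every $v \mid p$.
Then $\Sel(W/K)$ is a direct sum of copies of $\Lambda^{\dual}$.
\end{thm}

\begin{proof}
Put $T = \gamma - 1$.
We first show that $\Sel(W/K)[T]$ is $p$-divisible.
Let
\[
\rho: H^1(k, W) \to \bigoplus_v H^1(k \otimes F_v, D_v)
\]
be the natural map, and put
\[
J_v = \Ker\left(H^1(k \otimes F_v, D_v) \to H^1(K \otimes F_v, D_v)\right), \qquad J = \bigoplus_v J_v.
\]

We claim that $J$ is divisible.
If $v \nmid p$ and $w \mid v$, then $K_w/k_w$ is an unramified pro-$p$ extension.
It is trivial by Lemma \ref{lem:cd}, so $J_v = 0$.
If $v \mid p$, the exact sequence $0 \to D_v \to \ttilde{D}_v \overset{T}{\to} \ttilde{D}_v \to 0$ shows that $J_v$ is a quotient of $H^0(K \otimes F_v, D_v)$.
Since $D_v$ is unramified, each of its finite submodules is fixed by $G_{F_v(\mu_m)}$ for some $m$ prime to $p$.
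As $D_v$ is divisible, so is $H^0(K \otimes F_v, D_v)$.
This proves the claim.

The map $H^1(k, W) \to H^1(k, \ttilde{W})[T]$ is surjective, and the inverse image of $\Sel(W/K)[T]$ is $\rho^{-1}(J)$.
So it is enough to show that $\rho^{-1}(J)$ is $p$-divisible.
Let $s \in \rho^{-1}(J)$.
Write $s = px$ with $x \in H^1(k, W)$, using $H^2(k, W[p]) = 0$.
Write $\rho(s) = pj$ with $j \in J$.
Then $\rho(x) - j$ is killed by $p$.
The three surjections in the proof of Theorem \ref{thm:div} also hold with $(W, p)$ in place of $(\ttilde{W}, f)$.
They give $z \in H^1(k, W)[p]$ with $\rho(z) = \rho(x) - j$.
Thus $x - z \in \rho^{-1}(J)$ and $p(x - z) = s$, as required.

Put $X = \Sel(W/K)^{\dual}$ and $\m = (p, T)$.
By Theorem \ref{thm:div}, $T$ is injective on $X$.
We have just shown that $p$ is injective on $X/TX$.
The compact $\F_p$-vector space $X/\m X$ is isomorphic to a product $\F_p^I$.
By the topological Nakayama lemma, this isomorphism lifts to a continuous surjection $\Lambda^I \to X$.
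Let $Z$ be its kernel.
The two injectivity statements show that $0 \to Z \to \Lambda^I \to X \to 0$ remains exact modulo $T$, and then modulo $\m$.
Hence $Z/\m Z = 0$, and so $Z = 0$.
The theorem follows by taking Pontryagin duals.
\end{proof}

\begin{rem}
Take $W = \mu_{p^{\infty}}$ and $C_v = W$ for $v \mid p$.
Then $\Sel(W/K)$ is an extension of the $p$-part of the class group of $K$ by $\mathcal{O}_K^{\times} \otimes (\Q_p/\Z_p)$.
So Theorem \ref{thm:div} contains the divisibility in Brumer's theorem.
In that case the quotient is known to be nonzero, because the minus part of the unit group of a CM field has rank zero.
Hypothesis $(\star)_p$ takes the place of this fact for elliptic curves.
\end{rem}

\subsection{Abelian Varieties}\label{subsec:AV}

We return to the original field $F$ and put $W = A[p^{\infty}]$.
For $v \mid p$, let $V_v$ be the smallest $G_{F_v}$-stable subspace of $V_pA$ such that inertia acts on $V_pA/V_v$ through a finite quotient.
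Let $C_v$ be the image of $V_v$ in $W$.
It is divisible.

Coates-Greenberg \cite[Theorem 2.13 and Proposition 4.3]{CG96} proved the following.
If $\Phi$ is an algebraic extension of $F_v$ that contains $\mu_{p^{\infty}}$, then the Kummer image of $A(\Phi) \otimes (\Q_p/\Z_p)$ in $H^1(\Phi, W)$ equals the image of $H^1(\Phi, C_v)$.
At places not above $p$, the Kummer image is zero.
It follows that
\begin{equation}\label{eq:CG}
\Sel_{p^{\infty}}(A/K) = \Sel(W/K).
\end{equation}
If $A$ is semistable at $v \mid p$, then $V_pA/V_v$ is a semistable representation on which inertia has finite image.
Such a representation is unramified, so $D_v$ is unramified.

\begin{prop}\label{prop:large}
Suppose $K/F$ is abelian, and let $\Delta$ be the prime-to-$p$ part of $\Gal(K/F)$.
Then $\Sel_{p^{\infty}}(A/K)^{\Delta \times \Gamma}[p]$ is infinite.
\end{prop}

\begin{proof}
Fix a place $w \mid p$ of $K$, and use the same letter for the places below it.
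By local class field theory, the abelian group $\Gal(K_w/F_w)$ is topologically generated by finitely many elements, say $r$.
Every open subgroup is then also generated by $r$ elements.

The field $K^{\Delta \times \Gamma}$ is the maximal pro-$p$ extension of $F$ in $k$.
By Lemma \ref{lem:cd}, it contains number fields $L$ with $[L_w:\Q_p]$ arbitrarily large.
Take such an $L$, and let $a \in H^1(L_w, W)$ lie in the Kummer image.
Extend $a$ by zero at the other places of $L$.
By Proposition \ref{prop:surj}, the resulting element of $\bigoplus_v H^1(k \otimes F_v, W)$ is the localization of a class in $H^1(k, W)$.
The restriction $x$ of this class to $K$ lies in $\Sel_{p^{\infty}}(A/K)^{\Gamma}$.

The localization of $x$ is fixed by $\Delta$, since it is defined over $L$.
The $\Delta$-orbit of $x$ has size prime to $p$.
Replacing $x$ by its average over this orbit, we may assume that $x$ is fixed by $\Delta$.
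This shows that the image of
\begin{equation}\label{eq:locw}
\Sel_{p^{\infty}}(A/K)^{\Delta \times \Gamma} \to H^1(K_w, W)
\end{equation}
contains the image of $A(L_w) \otimes (\Q_p/\Z_p)$.

Put $g = \dim A$.
The group $A(L_w) \otimes (\Q_p/\Z_p)$ has corank $g[L_w:\Q_p]$.
The kernel of $H^1(L_w, W) \to H^1(K_w, W)$ is $H^1(\Gal(K_w/L_w), A(K_w)[p^{\infty}])$.
A cocycle is determined by its values on $r$ generators, so this kernel has corank at most $2gr$.
Hence the image of \eqref{eq:locw} has corank at least $g[L_w:\Q_p] - 2gr$, which is unbounded.
Therefore the source of \eqref{eq:locw} is not cofinitely generated over $\Z_p$, and its $p$-torsion is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) The Selmer group is $\Lambda$-divisible by \eqref{eq:CG} and Theorem \ref{thm:div}.
So is its quotient $\Sha(A/K)[p^{\infty}]$.
Let $Y$ be one of these two modules, and suppose $Y \neq 0$.
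Then $Y^{\dual}$ is a nonzero torsion-free $\Lambda$-module.
It contains a copy of $\Lambda$, so it is not finitely generated over $\Z_p$.
Thus $Y$ is a countable divisible $p$-group of infinite corank, that is, $Y \simeq (\Q_p/\Z_p)^{\oplus \N}$.

(2) The non-vanishing follows from Proposition \ref{prop:large}.
The displayed isomorphism then follows from (1), applied to every $p$.

(3) By Theorem \ref{thm:cofree}, we have $\Sel_{p^{\infty}}(A/K) \simeq (\Lambda^{\dual})^{\oplus I}$ for some set $I$.
Then $\Sel_{p^{\infty}}(A/K)^{\Gamma}[p] \simeq \F_p^{\oplus I}$.
This group is countable, and it is infinite by Proposition \ref{prop:large}.
Hence $I$ is countably infinite.
\end{proof}

\section{Application to the Hasse Principle}\label{sec:hasse}

Let $K$ be an abelian extension of $F$ that contains $\mu_{\infty}$.
We keep the notation $\Gamma$, $\gamma$, and $\Delta$ of Section \ref{sec:selmer}.

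\begin{prop}\label{prop:char}
Suppose $\Sha(A/K)[p^{\infty}] = 0$.
Then, for every $n \geq 0$, there is a character $\chi$ of $\Gal(K/F)$ of $p$-power order that occurs in $A(K) \otimes \C$ and satisfies $\chi(\gamma)^{p^n} \neq 1$.
\end{prop}

\begin{proof}
Since $\Delta$ has order prime to $p$, the sequence \eqref{eq:fund} gives
\[
A(K^{\Delta}) \otimes (\Q_p/\Z_p) \simeq \Sel_{p^{\infty}}(A/K)^{\Delta}.
\]
The right hand side is a direct summand of $\Sel_{p^{\infty}}(A/K)$ as a $\Lambda$-module.
It is therefore $\Lambda$-divisible by Theorem \ref{thm:B}(1), and it is nonzero by Proposition \ref{prop:large}.
So it is not killed by $\gamma^{p^n} - 1$.

The left hand side depends only on $A(K^{\Delta})$ modulo torsion.
Hence $\gamma^{p^n}$ acts non-trivially on $A(K^{\Delta}) \otimes \C$.
This space is a direct sum of characters of finite order of the abelian pro-$p$ group $\Gal(K^{\Delta}/F)$.
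One of them has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(1) If $\Sha(A/K)[p]$ is finite, then $\Sha(A/K)[p^{\infty}] = 0$ by Theorem \ref{thm:B}(1).
The assertion now follows from Proposition \ref{prop:char}.

(2) Take $F = \Q$ and $K = \Q^{\ab}$, and let $n$ be as in $(\star)_p$.
Suppose $\Sha(E/\Q^{\ab})[p^{\infty}] = 0$, and take $\chi$ as in Proposition \ref{prop:char}.
Here $\Gamma$ lies in the inertia group at $p$, which is the factor $\Z_p^{\times}$ of $\Gal(\Q^{\ab}/\Q)$.
So $\chi(\gamma)^{p^n} \neq 1$ implies that $p^n$ divides the conductor of $\chi$.
By $(\star)_p$, both $L(E, \chi, 1)$ and $L(E, \chi^{-1}, 1)$ are nonzero.
Kato's theorem \cite[Corollary 14.3]{Kat04} states that in this case $\chi$ does not occur in $E(L) \otimes \C$ for any abelian number field $L$.
This contradicts the choice of $\chi$.

Therefore $\Sha(E/\Q^{\ab})[p^{\infty}] \neq 0$, and Theorem \ref{thm:B}(1) gives its structure.
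The last assertion follows by taking the direct sum over all $p$.
\end{proof}

\end{document}
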